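\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coroll}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Law}{\operatorname{Law}}

\title[CFTP for exponentially ergodic PCA in any dimension]{Coupling from the past for exponentially ergodic probabilistic cellular automata in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every exponentially ergodic probabilistic cellular automaton on $\Z^d$, with or without positive rates, has a translation-invariant coupling-from-the-past flow whose coalescence time has an exponential tail. Its invariant measure is therefore a finitary factor of an i.i.d.\ process. Under positive rates, the flow can be taken i.i.d.\ in time and of bounded range in space if and only if a change of one initial symbol is forgotten fast enough in total variation on the whole lattice. We verify this in any dimension for exponentially ergodic reversible automata and for strictly positive automata with an invariant product measure, and in dimension one under a convergence rate $t^{-\gamma}$ with $\gamma>2$. Without positive rates, a flow of bounded range need not exist.
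\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and the main results}

Let $\A$ be a finite alphabet and let $d\ge1$. We write $B_r=\{-r,\dots,r\}^d$, $B_r(x)=x+B_r$, and $I^{+r}=I+B_r$ for $I\subset\Z^d$. Given a transition kernel $\K$ from $\A^{B_1}$ to $\A$, the associated {\it probabilistic cellular automaton} (PCA) is the Markov chain on $\A^{\Z^d}$ in which all sites are updated independently, the new symbol at $x$ having law $\K((\xi(x+y))_{y\in B_1},\cdot)$ when the current configuration is $\xi$. Its transition kernel is denoted by $P$. The PCA has {\it positive rates} if, for some $w\in\A$, one has $\K(\mathbf v,w)>0$ for all $\mathbf v$.

We write $\|\nu-\nu'\|$ for the total variation distance, and $\|\nu-\nu'\|_I$ for the distance between the marginals on $I$. Set
\[
\Delta(t,r)=\sup_{\xi,\xi'}\|P^t(\xi,\cdot)-P^t(\xi',\cdot)\|_{B_r}.
\]
The PCA is {\it exponentially ergodic} if there are $a,b>0$ such that
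\begin{equation}\label{e:expo}
\Delta(t,r)\le a|B_r|e^{-bt}\quad\text{for all }t,r\ge0.
\end{equation}
It then has a unique invariant measure $\mu$, which is translation-invariant, and $\|\nu P^t-\mu\|_{B_r}\le\Delta(t,r)$ for every initial law $\nu$. Throughout, $C$ and $c$ are positive constants whose values may change from line to line.

A {\it block map} of range $\rho$ is a random map $\Phi:\A^{\Z^d}\to\A^{\Z^d}$ of the form
\[
\Phi(\xi)(x)=f\big((V_{x+y},\xi(x+y))_{y\in B_\rho}\big),
\]
with $f$ measurable and $(V_x)_{x\in\Z^d}$ i.i.d. It {\it realizes} $P^L$ if $\Phi(\xi)\sim P^L(\xi,\cdot)$ for every $\xi$. A coupling-from-the-past (CFTP) {\it flow} is a sequence $(\Phi_n)_{n\ge1}$ of independent block maps, where $\Phi_n$ has range $\rho_n$ and realizes $P^{L_n}$ for some $L_n\geq 1$. Let
\[
N_x=\inf\{n\ge1;\ \xi\mapsto\Phi_1\circ\cdots\circ\Phi_n(\xi)(x)\text{ is constant}\}.
\]
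The {\it coalescence time} at $x$ is $T_x=L_1+\dots+L_{N_x}$. We call the flow {\it exponential} if $\P(T_0>t)\le Ce^{-ct}$ for all $t$, and {\it local} if the $\Phi_n$ are copies of a single block map.

The existence of an exponential flow implies \eqref{e:expo}. B\'erard \cite{Ber} proved a converse for $d=1$ under positive rates. His flow is i.i.d.\ in time and has bounded range, but its construction is only periodic in space. Our first result removes both assumptions, at the price of letting $L_n$ and $\rho_n$ grow with $n$.

\begin{theo}\label{t:all}
Every exponentially ergodic PCA on $\Z^d$, $d\ge1$, has an exponential flow. Given $\alpha\in(0,1)$, the flow can be chosen so that $\P(\rho_1+\dots+\rho_{N_0}>r)\le Cr^{-\alpha}$ for all $r\ge1$.
\end{theo}

To decide when the flow can be made local, we need two quantities that involve the whole lattice:
\[
\delta(t)=\sup_{\xi=\xi'\text{ off }\{0\}}\|P^t(\xi,\cdot)-P^t(\xi',\cdot)\|,
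\qquad
\beta(r,s)=\max_{A\subset B_r}\|\mu^AP^s-\mu\|.
\]
Here $\eta^A$ is the configuration $\eta$ overwritten by $w$ on $A$, and $\mu^A$ is the law of $\eta^A$ for $\eta\sim\mu$.

\begin{theo}\label{t:local}
For a PCA on $\Z^d$ with positive rates, the following are equivalent:
\begin{itemize}
\item[(a)] there is a local exponential flow;
\item[(b)] $|B_t|\,\delta(t)<1$ for some $t\ge1$;
\item[(c)] the PCA is exponentially ergodic, and $\beta(r,s)\le Cr^Ce^{-cs}$ for all $r,s\ge1$.
\end{itemize}
In {\rm(a)}, one can take $\rho_n\le 2L_n$.
\end{theo}

We say that the PCA is {\it reversible} if $(X_0,X_1)$ and $(X_1,X_0)$ have the same law for the stationary chain.

\begin{theo}\label{t:cases}
A PCA with positive rates has a local exponential flow in each of the following cases:
\begin{itemize}
\item[(i)] $d=1$, and $\Delta(t,r)\le Cr\,t^{-\gamma}$ for some $\gamma>2$ and all $t,r\ge1$;
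\item[(ii)] $d\ge1$, and the PCA is exponentially ergodic and reversible;
\item[(iii)] $d\ge1$, all entries of $\K$ are positive, and some measure $p^{\otimes\Z^d}$ is invariant.
\end{itemize}
\end{theo}

In the setting of \cite{Ber}, case (i) replaces exponential convergence by polynomial convergence, and gives a fully translation-invariant flow. Finally, locality cannot be added to the conclusion of Theorem \ref{t:all}.

\begin{theo}\label{t:counter}
For every $d\ge1$, there is an exponentially ergodic PCA on $\Z^d$, without positive rates, such that $\delta(t)=1$ for all $t$. It has no local exponential flow, even if translation invariance is not required.
\end{theo}

\subsection{Consequences}

The {\it coding radius} of a translation-equivariant factor of an i.i.d.\ field is the smallest $r$ such that the values of the field on $B_r$ determine the output at $0$. The factor is {\it finitary} if this radius is a.s.\ finite.

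\begin{coroll}\label{c:ffiid}
The invariant measure of an exponentially ergodic PCA on $\Z^d$ is a finitary factor of an i.i.d.\ field. For any $\alpha<1$, the coding radius can be given a tail $O(r^{-\alpha})$, and it can be given an exponential tail if there is a local exponential flow. The invariant measure is also a finitary factor of a finite-valued i.i.d.\ field.
\end{coroll}

The last assertion answers a question left open in \cite{Ber} for $d=1$, where it was obtained for $\mu$ read in blocks.

The proof of Theorem \ref{t:local} shows that (a)--(c) are also equivalent to a finite-size condition, namely \eqref{e:fs} below. This gives stability under perturbations.

\begin{coroll}\label{c:perturb}
Let $\K$ have positive rates and satisfy the conditions of Theorem \ref{t:local}. Then every kernel close enough to $\K$ has a local exponential flow, and is thus exponentially ergodic.
\end{coroll}

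By case (iii), this applies in any dimension to surjective cellular automata with strictly positive additive noise. Case (i) yields a gap in the possible speeds of convergence: for $d=1$ and positive rates, a rate $t^{-\gamma}$ with $\gamma>2$ forces an exponential rate. For attractive spin systems, gap theorems of this kind go back to Holley \cite{Hol}.

\subsection{Discussion}

CFTP flows were known for ergodic monotone PCA \cite{vdBSte} and under various sufficient conditions, see \cite{MarSabTaa}. One cannot in general use a one-step, nearest-neighbour coupling, even for the noisy XOR automaton \cite{Ber2}. Exponential ergodicity in case (iii) is a recent theorem of Marcovici and Taati \cite{MarTaa}; we use both their result and their decomposition of the kernel. A different finite-size criterion for ergodicity is due to Maes and Shlosman \cite{MaeShl}.

Theorem \ref{t:all} is a counterpart for PCA of Spinka's theorem \cite{Spi} that Markov random fields with exponential weak spatial mixing are finitary factors with power-law tails, and it also proceeds through growing scales. Its starting point, Lemma \ref{l:minor}, is a finite-window form of the relation between mixing and minorization for uniformly ergodic chains, see \cite{AldLovWin}. For Theorem \ref{t:local}, the main steps are an entropy estimate (Lemma \ref{l:average}) and a local way of turning couplings of pairs into a coupling of all initial conditions (Lemma \ref{l:grand}). The latter borrows the use of thresholds on conditional probabilities from Beck's algorithm for the local lemma \cite{Bec}, and is in the spirit of \cite{LigSchSta}. The proof of case (i) iterates an idea from \cite[Lemma 8]{Ber}.

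We do not settle whether, for $d\ge2$, exponential ergodicity and positive rates alone give a {\it local} exponential flow. By Theorem \ref{t:local}, this is exactly the question of whether they imply the bound on $\beta$ in (c). Condition \eqref{e:expo} gives that bound on windows of diameter $e^{cs}$, while (c) asks for it on all of $\Z^d$. We also do not know whether the exponent $2$ in case (i) is optimal, and we do not treat continuous time.

\subsection{Organization of the paper}

Section \ref{s:couplings} sets up the basic coupling and proves two general lemmas. Section \ref{s:cells} introduces the random cells and balls that make our constructions translation-invariant. The theorems and corollaries are proved in Section \ref{s:proof}.

\section{Couplings}\label{s:couplings}

Let $U=(U_{x,t})_{x\in\Z^d,t\ge1}$ be i.i.d.\ random maps from $\A^{B_1}$ to $\A$, where the values $U_{x,t}(\mathbf v)$ are independent over $\mathbf v$ and have law $\K(\mathbf v,\cdot)$. We call $U$ the {\it noise}. The {\it basic coupling} is given by $F_0(\xi,U)=\xi$ and
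\[
F_t(\xi,U)(x)=U_{x,t}\big((F_{t-1}(\xi,U)(x+y))_{y\in B_1}\big).
\]
We write $U_I$ for the noise at the sites of $I$, over the time steps under consideration. The restriction $F_t(\xi,U)|_I$ depends only on $\xi|_{I^{+t}}$ and $U_{I^{+t}}$. We say that there is an {\it erasure} at $(x,t)$ when $U_{x,t}$ is the constant map $w$. Under positive rates, this has probability $\kappa=\prod_{\mathbf v}\K(\mathbf v,w)>0$.

For a finite set $D$ and $0\le R\le\infty$, define
\[
\delta(D,t,R)=\sup_{\xi=\xi'\text{ off }D}\big\|\Law\big(F_t(\xi,U),U_{B_R^c}\big)-\Law\big(F_t(\xi',U),U_{B_R^c}\big)\big\|,
\]
and $\delta(t,R)=\delta(\{0\},t,R)$. This measures what remains of the initial difference when the noise outside $B_R$ is revealed. It is non-increasing in $R$, and $\delta(t,\infty)=\delta(t)$. Our finite-size condition is:
\begin{equation}\label{e:fs}
|B_t|\,\delta(t,R)<1\quad\text{for some }t\ge1\text{ and some }R<\infty.
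\end{equation}

\begin{lemma}\label{l:submult}
The following hold for every $R\le\infty$.
\begin{itemize}
\item[(i)] If $D\subset B_r$, then $\delta(D,t,R+r)\le|D|\,\delta(t,R)$.
\item[(ii)] $\delta(D,t+t',R)\le\delta(D,t,R)\,\delta(D^{+t},t',R)$.
\item[(iii)] If $|B_{t_0}|\,\delta(t_0,R)<1$ for some $t_0\ge1$, then $\delta(t,R+t)\le Ce^{-ct}$ for all $t$, and the PCA is exponentially ergodic.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), change the sites of $D$ one at a time, and note that $B_R(x)\subset B_{R+r}$ for $x\in D$.

For (ii), the pair formed by $U_{B_R^c}$ and the time-$t$ configuration outside $D^{+t}$ has the same law for $\xi$ and $\xi'$. Sample this pair first, then couple optimally the two conditional laws on $D^{+t}$. The configurations always agree off $D^{+t}$, and they differ with probability at most $\delta(D,t,R)$. On that event, bound the distance after $t'$ more steps by $\delta(D^{+t},t',R)$.

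For (iii), let $\theta=|B_{t_0}|\delta(t_0,R)$. By (ii) and (i),
\[
\delta((n+1)t_0,R+(n+1)t_0)\le\theta\,\delta(nt_0,R+nt_0),
\]
so that $\delta(nt_0,R+nt_0)\le\theta^n$. By (ii), $\delta(t,R)$ is non-increasing in $t$, and the first claim follows. The second follows from $\Delta(t,r)\le|B_{r+t}|\,\delta(t)$.
\end{proof}

For $z\in\A^I$, let $[z]$ be the corresponding cylinder. The next lemma says that doubling the time turns a bound for pairs of initial conditions into a bound for all of them at once.

\begin{lemma}\label{l:minor}
For $I\subset B_r$ and $s\ge1$, one has
\[
\sum_{z\in\A^I}\min_\xi P^{2s}(\xi,[z])\ge1-2\Delta(s,r+s).
\]
\end{lemma}

\begin{proof}
Fix $\xi_0$, and set $m(z)=P^s(\xi_0,[z])$ and $f_z(\eta)=\min\{P^s(\eta,[z]),m(z)\}$. The function $f_z$ takes values in $[0,m(z)]$ and depends only on $\eta|_{B_{r+s}}$. Hence, for every $\xi$,
\[
P^{2s}(\xi,[z])\ge P^sf_z(\xi)\ge P^sf_z(\xi_0)-m(z)\Delta(s,r+s).
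\]
The right-hand side does not involve $\xi$. Sum it over $z$, using $\sum_zm(z)=1$ and $\sum_zf_z(\eta)\ge1-\Delta(s,r)$ for all $\eta$.
\end{proof}

\section{Cells and balls}\label{s:cells}

A {\it field of labels} is an i.i.d.\ family of uniform variables on $[0,1]$, indexed by $\Z^d$.

\subsection{Cells}

Fix $R\ge1$, and assign each $x$ to the site with the smallest label in $B_R(x)$. The set of sites assigned to $y$ is the {\it cell} with centre $y$. It is contained in $B_R(y)$ and is determined by the labels in $B_{2R}(y)$. For $m\le R$, the set $B_m$ lies in a single cell whenever the smallest label of $B_{R+m}$ is in $B_{R-m}$. Therefore, for all $m$,
\begin{equation}\label{e:cell}
\P(B_m\text{ is not contained in a single cell})\le2dm/R.
\end{equation}

\subsection{Rounds of balls}

Fix a scale $\ell\ge1$ and take $n$ independent fields of labels. Let $\mathcal C_j$ be the set of sites $y$ whose $j$-th label is the smallest in $B_{10\ell}(y)$. The {\it balls of round $j$} are the sets $B_\ell(y)$, $y\in\mathcal C_j$. Distinct points of $\mathcal C_j$ are at sup-distance more than $10\ell$. A given site thus belongs to a ball of round $j$ with probability $|B_\ell|/|B_{10\ell}|\ge10^{-d}$, and
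\begin{equation}\label{e:cover}
\P(B_\ell\text{ is not covered by the balls of rounds }1,\dots,n)\le|B_\ell|(1-10^{-d})^n.
\end{equation}

Below, every random choice attached to a cell or a ball is made by a fixed rule, from fresh uniform variables placed at its centre and from local data seen from that centre. The resulting maps are therefore block maps.

\section{Proof of the main results}\label{s:proof}

\subsection{Flows of growing range}

\begin{lemma}\label{l:cells}
For all $s,R\ge1$, there is a block map $\Phi$ of range $3R+2s$, realizing $P^{2s}$, such that for every $m\ge0$,
\[
\P\big(\xi\mapsto\Phi(\xi)|_{B_m}\text{ is not constant}\big)\le2d(m+2s)/R+2\Delta(s,R+s).
\]
\end{lemma}

\begin{proof}
Let $\epsilon=\min\{1,2\Delta(s,R+s)\}$, and partition $\Z^d$ into cells with parameter $R$. For a cell $Q$, let $I=\{x;\ B_{2s}(x)\subset Q\}$. Then $F_{2s}(\xi,U)|_I$ is a function of $\xi|_Q$ and $U_Q$. By Lemma \ref{l:minor}, its law can be written as $(1-\epsilon)\nu+\epsilon\nu_\xi$, where $\nu$ does not depend on $\xi$ and $\nu_\xi$ depends only on $\xi|_Q$.

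Independently for each cell, declare it {\it good} with probability $1-\epsilon$. Draw $z$ from $\nu$ if the cell is good, using the same $z$ for all $\xi$, and from $\nu_\xi$ otherwise. Then draw $U^\xi_Q$ from the law of $U_Q$ conditioned on $F_{2s}(\xi,U)|_I=z$.

Given the cells, $U^\xi$ has the law of $U$, for every $\xi$. Hence $\Phi(\xi)=F_{2s}(\xi,U^\xi)$ realizes $P^{2s}$, and its range is $3R+2s$. It is constant on $B_m$ if $B_{m+2s}$ lies in a good cell, and \eqref{e:cell} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Choose $\lambda>1$ with $\lambda\alpha<1$, and set
\[
R_n=\lceil e^{\lambda^n}\rceil,\qquad s_n=\lceil(d+1)\lambda^n/b\rceil.
\]
Let the $\Phi_n$ be independent, with $\Phi_n$ given by Lemma \ref{l:cells} for $(s_n,R_n)$. Write $m_0=0$ and $m_n=\rho_1+\dots+\rho_n$. We have $m_n\le CR_n$ and $s_n\le CR_{n-1}$, and \eqref{e:expo} gives $\Delta(s_n,R_n+s_n)\le C/R_n$.

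If $\Phi_n$ is constant on $B_{m_{n-1}}$, then $N_0\le n$. These events are independent, and the $n$-th one fails with probability at most $CR_{n-1}/R_n$. Multiplying these bounds,
\[
\P(N_0>n)\le C^n/R_n.
\]
Now $T_0\le C\lambda^{N_0}$ and $C^n/R_n=O(e^{-\lambda^n/2})$, so $T_0$ has an exponential tail. Finally, if $m_n\le r<m_{n+1}$, then $r\le CR_n^\lambda$, and
\[
\P(m_{N_0}>r)\le C^n/R_n=O(R_n^{-\lambda\alpha})=O(r^{-\alpha}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ffiid}]
For any $\xi$, the configurations $\Phi_1\circ\cdots\circ\Phi_n(\xi)$ converge a.s., and their limit has law $\mu$. Gathering at each site the variables that drive all the $\Phi_n$ displays this limit as an equivariant factor of an i.i.d.\ field. The coding radius is at most $\rho_1+\dots+\rho_{N_0}$, which gives both tail estimates. The last assertion follows from the theorem of Meyerovitch and Spinka \cite{MeySpi}: a finite-valued finitary factor of an i.i.d.\ field on $\Z^d$ is a finitary factor of a finite-valued i.i.d.\ field.
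\end{proof}

\subsection{Revealing the distant noise}

We assume positive rates in this subsection, and show that (c) implies \eqref{e:fs}. The first step is that forcing a patch of erasures at a typical place has little effect, even when the distant noise is revealed.

Let $s\ge1$ and $2\le t\le R$, with $2(s+1)\le R$. Let $U^*$ be the noise $U$ with erasures imposed on $B_{s+1}\times\{1\}$, and define
\[
g(\eta)=\big\|\Law\big(F_t(\eta,U),U_{B_{2R}^c}\big)-\Law\big(F_t(\eta,U^*),U_{B_{2R}^c}\big)\big\|.
\]
Outside $B_{2R+t}$, both configurations are the same function of $\eta$ and of the revealed noise. So $g$ depends only on $\eta|_{B_{2R+2t}}$. We write $\tau_x\eta=\eta(x+\cdot)$.

\begin{lemma}\label{l:average}
There is $C=C(d,|\A|)$ such that, for every translation-invariant probability measure $\nu$,
\[
\Big(\int g\,d\nu\Big)^2\le C\,s^d\,\kappa^{-|B_{s+1}|}\Big(\frac tR+\Delta(t-1,R)\Big).
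\]
\end{lemma}

\begin{proof}
We write $\mathsf H$ for entropy and $\mathsf I$ for mutual information. Fix $\eta$, and let $\Lambda$ be the set of $x\in(2s+3)\Z^d$ with $|x|_\infty\le R/2$, so that $|\Lambda|\ge c(R/s)^d$. For $x\in\Lambda$, let $J_x$ be the indicator that there is an erasure at every point of $B_{s+1}(x)\times\{1\}$. These are independent Bernoulli variables with parameter $q=\kappa^{|B_{s+1}|}$, and $J=(J_x)_{x\in\Lambda}$ is a function of $U_{B_R}$.

Let $Z=(F_t(\eta,U),U_{B_R^c})$. Since $B_R\subset B_{2R}(x)$,
\[
g(\tau_x\eta)\le\|\Law(Z)-\Law(Z\mid J_x=1)\|.
\]
Pinsker's inequality then gives $\mathsf I(J_x;Z)\ge2q\,g(\tau_x\eta)^2$. As the $J_x$ are independent,
\begin{equation}\label{e:superadd}
2q\sum_{x\in\Lambda}g(\tau_x\eta)^2\le\sum_{x\in\Lambda}\mathsf I(J_x;Z)\le\mathsf I(J;Z).
\end{equation}

Let $Z_1$ and $Z_2$ be the restrictions of $F_t(\eta,U)$ to $B_{R-t}$ and to $B_{R+t}\setminus B_{R-t}$. Then $Z$ is a function of $(Z_1,Z_2,U_{B_R^c})$, and $(J,Z_1)$ is independent of $U_{B_R^c}$. Consequently,
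\[
\mathsf I(J;Z)\le\mathsf I(J;Z_1)+\mathsf H(Z_2)\le\mathsf I(J;Z_1)+CtR^{d-1}.
\]
The variable $J$ involves only the first time step. Given $J$, the law of $Z_1$ is therefore within $\Delta(t-1,R)$ of its unconditional law. So we can construct $Z_1'$, independent of $J$, with $\P(Z_1\ne Z_1')\le\Delta(t-1,R)$. By Fano's inequality,
\[
\mathsf I(J;Z_1)\le\mathsf H(Z_1\mid Z_1')\le\log2+\Delta(t-1,R)\,|B_R|\log|\A|.
\]
Insert these bounds in \eqref{e:superadd}, integrate with respect to $\nu$, and apply Jensen's inequality.
\end{proof}

Because of the factor $\kappa^{-|B_{s+1}|}$, this estimate is useful only for small patches. Condition (c) allows us to cut a large discrepancy into small ones, each in a typical environment.

\begin{lemma}\label{l:reveal}
Under positive rates, condition {\rm(c)} implies \eqref{e:fs}.
\end{lemma}

\begin{proof}
Let $r$ be large. Take $s=\lceil K\log r\rceil$, with $K$ such that $\beta(r,s)\le r^{-3d}$ for large $r$. Define $g$ with this $s$, with $t=r$, and with $R=\lceil e^{\sqrt r}\rceil$. We have $\kappa^{-|B_{s+1}|}\le e^{C(\log r)^d}$ and $\Delta(r-1,3R)\le e^{-cr}$. Hence Lemma \ref{l:average} gives $\int g\,d\mu\le e^{-\sqrt r/3}$.

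Let $\xi=\xi'$ off $\{0\}$. Split the noise into three consecutive parts $U^1,U^2,U^3$, of durations $r,s,r$. The configurations $X=F_r(\xi,U^1)$ and $X'=F_r(\xi',U^1)$ agree off $B_r$. Enumerate $B_r$ as $x_1,\dots,x_n$, let $A_k=\{x_1,\dots,x_k\}$, and set
\[
Y_k=F_s(X^{A_k},U^2),\qquad Y_k'=F_s((X')^{A_k},U^2),\qquad0\le k\le n.
\]
Then $Y_n=Y_n'$, while $Y_0$ and $Y_0'$ are the true configurations at time $r+s$.

For $x\in B_r$, the variable $g(\tau_xY_k)$ depends on $X$ only through $X|_{B_{3R}}$. Replacing the law of $X$ by $\mu$, and then $\mu^{A_k}P^s$ by $\mu$, we get
\begin{equation}\label{e:typical}
\E\,g(\tau_xY_k)\le\Delta(r,3R)+\beta(r,s)+\int g\,d\mu\le2r^{-3d}.
\end{equation}
The same bound holds for $Y_k'$.

Now condition on $U^1$ and $U^2$. For a configuration $\eta$, let $G(\eta)$ be the joint law of $F_r(\eta,U^3)$ and of the restriction of $U^3$ to the complement of $B_{2R+r}$. The configurations $Y_{k-1}$ and $Y_k$ agree off $B_s(x_k)$. Their evolutions thus coincide if erasures are imposed on $B_{s+1}(x_k)$ at the first step of $U^3$. Since $B_{2R}(x_k)\subset B_{2R+r}$, it follows that
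\[
\|G(Y_{k-1})-G(Y_k)\|\le g(\tau_{x_k}Y_{k-1})+g(\tau_{x_k}Y_k).
\]
Sum over $k$, do the same for the $Y_k'$, and apply \eqref{e:typical}. This gives
\[
\E\|G(Y_0)-G(Y_0')\|\le8|B_r|r^{-3d}.
\]
The left-hand side is the distance between the two evolutions at time $2r+s$ when $U^1$, $U^2$ and the part of $U^3$ outside $B_{2R+r}$ are revealed. Hence $\delta(2r+s,2R+r)\le8|B_r|r^{-3d}$, and \eqref{e:fs} holds for large $r$.
\end{proof}

\subsection{From the finite-size condition to a local flow}

In this subsection we assume \eqref{e:fs}, but not positive rates. By Lemma \ref{l:submult}, the PCA is exponentially ergodic and $\delta(t,2t)\le Ce^{-ct}$. Fix a constant configuration $\xi_0$. We first build a block map under which each given initial condition is likely to coalesce with $\xi_0$.

\begin{lemma}\label{l:pair}
For every $t\ge1$, there is a block map $\Psi$ of range at most $Ct^2$, realizing $P^t$, such that
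\[
\sup_\xi\P\big(\Psi(\xi)(0)\ne\Psi(\xi_0)(0)\big)\le Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
Let $\epsilon=|B_t|\delta(t,2t)$, so that $\delta(B_t,t,3t)\le\epsilon$. Consider $\zeta=\zeta'$ off $B_t$. For each value of $U_{B_{5t}\setminus B_{3t}}$, couple optimally the conditional laws of $F_t(\zeta,U)|_{B_{4t}}$ and $F_t(\zeta',U)|_{B_{4t}}$, and lift this to a coupling of two copies of $U_{B_{3t}}$. We obtain a randomized transformation $U\mapsto U'$, called the {\it correction} at $0$, with the following properties:
\begin{itemize}
\item it changes only $U_{B_{3t}}$, and it reads $\zeta,\zeta',U$ only on $B_{5t}$;
\item it preserves the law of $U_{B_{3t}}$, whatever the rest of the noise;
\item $F_t(\zeta',U')=F_t(\zeta,U)$ on $B_{4t}$ with probability at least $1-\epsilon$.
\end{itemize}

Take $t$ rounds of balls at scale $t$. Given $\xi$, let $\xi_j$ be equal to $\xi$ on the balls of rounds $1,\dots,j$ and to $\xi_0$ elsewhere. For $y\in\mathcal C_j$, the boxes $B_{5t}(y)$ are disjoint, and within such a box $\xi_{j-1}$ and $\xi_j$ differ only on $B_t(y)$. Let $U^0=U$, and obtain $U^j$ from $U^{j-1}$ by applying, at every $y\in\mathcal C_j$, the correction associated with $(\xi_{j-1},\xi_j)$.

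Given the labels, each $U^j$ has the law of $U$. So $\Psi(\xi)=F_t(\xi,U^t)$ realizes $P^t$. Each round increases the range by at most $Ct$.

If $0\in B_{4t}(y)$ for some $y\in\mathcal C_j$, which is then unique, the symbols $F_t(\xi_j,U^j)(0)$ and $F_t(\xi_{j-1},U^{j-1})(0)$ differ with probability at most $\epsilon$ given the labels. Otherwise they are equal. Moreover, $\xi_t=\xi$ on $B_t$ when $B_t$ is covered. By \eqref{e:cover},
\[
\P\big(\Psi(\xi)(0)\ne F_t(\xi_0,U)(0)\big)\le t\epsilon+|B_t|(1-10^{-d})^t\le Ce^{-ct}.
\]
Applying this to $\xi$ and to $\xi_0$ proves the lemma.
\end{proof}

The exceptional event in Lemma \ref{l:pair} depends on $\xi$, and there are far too many $\xi$ for a union bound. We get around this by first running the dynamics for $t$ more steps, with a noise sampled so that the exceptional events of all $\xi$ fall inside one unlikely event.

\begin{lemma}\label{l:grand}
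For all large $t$, there is a block map $\Phi$ of range at most $Ct^3$, realizing $P^{2t}$, such that
\[
\P\big(\xi\mapsto\Phi(\xi)(0)\text{ is not constant}\big)\le e^{-ct^{1/3}}.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be given by Lemma \ref{l:pair}, with driving field $V$ and range $\ell_0$, and let $\ell=\ell_0+t$. For a noise $U$ independent of $V$, consider the events
\[
E_x(\xi)=\big\{\Psi(F_t(\xi,U))(x)\ne\Psi(\xi_0)(x)\big\}.
\]
The event $E_x(\xi)$ depends only on $\xi,U,V$ in $B_\ell(x)$. Given $V$, it is an event about $F_t(\xi,U)|_{B_{\ell_0}(x)}$. Hence, simultaneously for all $\xi$,
\[
\P(E_0(\xi)\mid V)\le\pi,\qquad\text{where }\pi=\P(E_0(\xi_0)\mid V)+\Delta(t,\ell_0).
\]
By Lemma \ref{l:pair} and \eqref{e:expo}, $\E\,\pi\le Ce^{-ct}$.

Let $n=\lceil t^{1/3}\rceil$ and $M=e^n$, and take $n$ rounds of balls at scale $\ell$. Given $\xi$, $V$ and the labels, we draw a noise $U^\xi$ round by round. In round $j$, for each $y\in\mathcal C_j$, we draw it on the part $W$ of $B_\ell(y)$ where it has not yet been drawn. Let $q_x^j$ be the probability of $E_x(\xi)$ when $V$ and the noise drawn in rounds $1,\dots,j$ are fixed, and the remaining noise has its usual law.

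The set $B_\ell(x)$ meets at most one ball of round $j$. If it meets none, then $q_x^j=q_x^{j-1}$. If it meets $B_\ell(y)$, that is, if $x\in B_{2\ell}(y)$, then $q_x^j$ is a function of the value $u$ drawn on $W$, and its mean under the law of $U_W$ is $q_x^{j-1}$. Call $u$ {\it unsafe} if $q_x^j>Mq_x^{j-1}$ for some $x\in B_{2\ell}(y)$. By Markov's inequality, the unsafe values have total probability at most $\epsilon=|B_{2\ell}|/M$.

We draw $u$ with the law of $U_W$ by inverting a distribution function in which the unsafe values are listed first. For this we use a fresh uniform variable $\Theta_{y,j}$, which is the same for all $\xi$. If $\Theta_{y,j}>\epsilon$, then the value drawn is safe for every $\xi$. After round $n$, the noise that remains undrawn is copied from an independent version of $U$.

Given $V$ and the labels, $U^\xi$ has the law of $U$. Therefore
\[
\Phi(\xi)=\Psi(F_t(\xi,U^\xi))
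\]
realizes $P^{2t}$. The draw at $y$ uses only data within distance $C\ell$ of $y$, so the range of $\Phi$ is at most $Cn\ell\le Ct^3$.

Suppose that $B_\ell$ is covered, that $\Theta_{y,j}>\epsilon$ for each of the at most $n$ balls that meet $B_\ell$, and that $M^n\pi<1$. None of these conditions involves $\xi$. For every $\xi$, the number $q_0^n$ is then the indicator of $\Phi(\xi)(0)\ne\Psi(\xi_0)(0)$, and $q_0^n\le M^n\pi<1$. So $\Phi(\cdot)(0)$ is constant. The probability that one of the three conditions fails is at most
\[
|B_\ell|(1-10^{-d})^n+n|B_{2\ell}|e^{-n}+Ce^{n^2-ct},
\]
which is at most $e^{-ct^{1/3}}$ for large $t$.
\end{proof}

\begin{lemma}\label{l:flow}
Condition \eqref{e:fs} implies that there is a local exponential flow with $\rho_n\le2L_n$.
\end{lemma}

\begin{proof}
Take $\Phi$ from Lemma \ref{l:grand}, with range $\rho$, and let $q$ be the probability that $\Phi(\cdot)(0)$ is not constant. Choose $t$ so large that $q|B_{2\rho}|<1$. Let the $\Phi_n$ be independent copies of $\Phi\circ F_\rho(\cdot,U)$, where $U$ is independent of $\Phi$. These maps have range $2\rho$ and realize $P^{2t+\rho}$.

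We conclude by a first-moment argument, as in \cite{Ber}. If $N_0>n$, there are sites $x_1=0,x_2,\dots,x_n$, with $x_{k+1}\in B_{2\rho}(x_k)$, such that $\Phi_k(\cdot)(x_k)$ is not constant for any $k\le n$. By independence, $\P(N_0>n)\le(q|B_{2\rho}|)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Assume (a), with maps of range $\rho$ realizing $P^L$. If $\xi=\xi'$ off $\{0\}$, their images under $\Phi_1\circ\cdots\circ\Phi_n$ agree off $B_{n\rho}$. Thus
\begin{equation}\label{e:necessary}
\delta(nL)\le|B_{n\rho}|\sup_x\P(N_x>n),
\end{equation}
which decays exponentially in $n$. This gives (b).

Assume (b). Lemma \ref{l:submult}(iii) with $R=\infty$ gives exponential ergodicity and $\delta(s)\le Ce^{-cs}$. Since $\beta(r,s)\le|B_r|\delta(s)$, we obtain (c).

Finally, (c) implies \eqref{e:fs} by Lemma \ref{l:reveal}, and \eqref{e:fs} implies (a) by Lemma \ref{l:flow}.
\end{proof}

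\begin{proof}[Proof of Corollary \ref{c:perturb}]
The kernel $\K$ satisfies \eqref{e:fs} for some $t$ and $R<\infty$. In the definition of $\delta(t,R)$, one may restrict the final configuration to $B_{R+t}$, and the initial configurations and the noise to $B_{R+2t}$. So $\delta(t,R)$ is a maximum of finitely many distances between laws on a finite set, and these laws are polynomial in the entries of $\K$. Condition \eqref{e:fs} is therefore open, and Lemma \ref{l:flow} applies.
\end{proof}

\subsection{The three cases}

\begin{proof}[Proof of Theorem \ref{t:cases}(i)]
We check (b). Fix $\theta\in(1/\gamma,1/2)$. Choose $\ell_*\ge3$ such that, for $\ell\ge\ell_*$, the integer $s=\lfloor\ell^\theta\rfloor$ satisfies $10s\le\ell$ and $\Delta(s,2\ell)\le1/2$. Say that $D\subset\Z$ has {\it type} $(k,\ell)$ if it is a union of $k$ intervals, each with at most $2\ell+1$ sites, at mutual distances at least $\ell$.

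Let $D$ have type $(k,\ell)$ with $\ell\ge\ell_*$, and let $\xi=\xi'$ off $D$. Consider the restrictions of the configuration at time $s$ to the sets $I^{+s}$, where $I$ runs over the intervals of $D$, and to the complement of $D^{+3s}$. They involve disjoint parts of the noise, so they are independent. The last one has the same law for $\xi$ and $\xi'$. For each of the others, the two laws are at distance at most $1/2$. We can thus couple the two evolutions so that, with probability at least $2^{-k}$, they agree at time $s$ off $D^{+3s}\setminus D^{+s}$. This set has type $(2k,s)$.

Let $T$ be large. Start from $D=B_T$ and $\ell_0=T$, and iterate with $\ell_{j+1}=\lfloor\ell_j^\theta\rfloor$, up to the first $n$ such that $\ell_n<\ell_*$. Since $3\le\ell_{n-1}\le T^{\theta^{n-1}}$, we have
\[
2^n\le2(\log T)^\sigma,\qquad\text{where }\sigma=\frac{\log2}{\log(1/\theta)}<1.
\]
If all $n$ stages succeed, make one more step with the basic coupling. The configurations then become equal provided there are erasures at a prescribed set of at most $2^n(2\ell_*+3)$ sites.

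The whole procedure takes a time $u\le3\sqrt T$. It succeeds with probability at least $e^{-C2^n}$, which exceeds $T^{-1/4}$ for large $T$. Hence $\delta(B_T,u,\infty)\le1-T^{-1/4}$, and Lemma \ref{l:submult}(ii) gives
\[
\delta(T)\le(1-T^{-1/4})^{\lfloor T/u\rfloor}\le e^{-cT^{1/4}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cases}(ii)]
We check (c). Let $(X_t)_{t\ge-1}$ be the stationary chain, built with the basic coupling. For $A\subset B_r$, let $G$ be the event that all sites of $A$ are erased in the step that produces $X_0$. Given $G$, the law of $X_0$ is $\mu^A$. Hence $\mu^AP^s$ has density $\P(G\mid X_s)/\P(G)$ with respect to $\mu$. We have
\[
\P(G\mid X_{-1},\dots,X_s)=\prod_{x\in A}\frac{\kappa\,\un\{X_0(x)=w\}}{\K((X_{-1}(x+y))_{y\in B_1},w)},
\]
which depends only on $X_{-1}$ and $X_0$ in $B_{r+1}$. By reversibility, $X_s,X_{s-1},\dots,X_{-1}$ is a trajectory of the PCA. So the density depends only on $X_s|_{B_{r+s+2}}$, and
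\[
\|\mu^AP^s-\mu\|=\|\mu^AP^s-\mu\|_{B_{r+s+2}}\le\Delta(s,r+s+2)\le Cr^de^{-cs}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cases}(iii)]
Let $\mu=p^{\otimes\Z^d}$, and note that $p$ has full support. Theorem 1 of \cite{MarTaa} states that, under our assumptions, $\|\nu P^t-\mu\|_I\le Cn^{d/2}e^{-ct}$ for every $\nu$ and every set $I$ of diameter $n\geq 1$. So \eqref{e:expo} holds.

To bound $\beta$, we follow \cite{MarTaa} and write $\K=(1-\epsilon)\K'+\epsilon p$ for a small $\epsilon>0$. Then $P=P'S$, where $P'$ is the PCA with kernel $\K'$, and $S$ resamples each site from $p$ with probability $\epsilon$. On each finite window $S$ is an invertible matrix, and $\mu P'S=\mu=\mu S$. Hence $\mu P'=\mu$.

Let $\mathsf D_I(\nu)$ be the relative entropy of $\nu$ with respect to $\mu$ on a finite set $I$. Let $\mathsf D(\nu)=\sup_I\mathsf D_I(\nu)$, which is the relative entropy on the whole lattice. Order $I$, and use the chain rule to write $\mathsf D_I(\nu)=\sum_{x\in I}h_x$. Since $\mu$ is a product measure, convexity gives $\mathsf D_{I'}(\nu)\le\sum_{x\in I'}h_x$ for $I'\subset I$. Averaging over the random set $I'$ of sites that $S$ does not resample, we get $\mathsf D_I(\nu S)\le(1-\epsilon)\mathsf D_I(\nu)$.

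As $P'$ does not increase $\mathsf D$, it follows that
\[
\mathsf D(\mu^AP^s)\le(1-\epsilon)^s\,\mathsf D(\mu^A)=(1-\epsilon)^s|A|\log(1/p(w)).
\]
Pinsker's inequality gives (c).
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{t:counter}]
It is enough to treat $d=1$, since one can then run independent copies on parallel lines. A site carries a triple $(M,S,Y)\in\{0,1\}^3$, and is {\it marked} when $M=1$. At each step, independently, every mark disappears with probability $1/2$, no mark is created, and every $S(x)$ is redrawn uniformly. The third coordinate evolves by
\[
Y_{t+1}(x)=Y_t(x)+\sigma_t(x)+\sigma_t(x+1)\pmod 2,\qquad\sigma_t(x)=(1-M_t(x))S_t(x).
\]

Let $I$ be finite and $t\ge2$. With probability at least $1-4|I|2^{-t}$, no site of $I\cup(I+1)$ is marked at time $t-1$. The field $S_{t-1}$ is uniform and independent of $(M_{t-1},Y_{t-1})$, and the linear map $S\mapsto(S(x)+S(x+1))_{x\in I}$ is onto. So, conditionally on that event, $M_t$ vanishes on $I$, while $S_t|_I$ and $Y_t|_I$ are independent and uniform. This holds for every initial condition, so the PCA is exponentially ergodic.

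Now start with all sites marked, with $S_0=0$, and with $Y_0=0$ off the origin. At time $t$, there are a.s.\ a last marked site $x\le0$ and a first marked site $y\ge1$. Both have been marked since time $0$, so $\sigma$ has always vanished there. Telescoping,
\[
\sum_{z=x}^{y-1}Y_t(z)=Y_0(0)\pmod 2.
\]
Thus $Y_0(0)$ can be read from the configuration at time $t$, and $\delta(t)=1$. Inequality \eqref{e:necessary} uses neither positive rates nor translation invariance, so it rules out any local exponential flow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AldLovWin} D.~Aldous, L.~Lov\'asz and P.~Winkler, {\it Mixing times for uniformly ergodic Markov chains}, Stochastic Process. Appl., 71 (1997), pp.~165--185.

\bibitem{Bec} J.~Beck, {\it An algorithmic approach to the Lov\'asz local lemma. I}, Random Structures Algorithms, 2 (1991), pp.~343--365.

\bibitem{Ber} J.~B\'erard, {\it Coupling from the past for exponentially ergodic one-dimensional probabilistic cellular automata}, arXiv:2106.07219 (2021).

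\bibitem{Ber2} J.~B\'erard, {\it A probabilistic cellular automaton that admits no successful basic i.i.d.\ coupling}, arXiv:2207.14569 (2022).

\bibitem{vdBSte} J.~van den Berg and J.~E. Steif, {\it On the existence and nonexistence of finitary codings for a class of random fields}, Ann. Probab., 27 (1999), pp.~1501--1522.

\bibitem{Hol} R.~Holley, {\it Possible rates of convergence in finite range, attractive spin systems}, Contemp. Math., 41 (1985), pp.~215--234.

\bibitem{LigSchSta} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey, {\it Domination by product measures}, Ann. Probab., 25 (1997), pp.~71--95.

\bibitem{MaeShl} C.~Maes and S.~B. Shlosman, {\it Ergodicity of probabilistic cellular automata: a constructive criterion}, Comm. Math. Phys., 135 (1991), pp.~233--251.

\bibitem{MarSabTaa} I.~Marcovici, M.~Sablik and S.~Taati, {\it Ergodicity of some classes of cellular automata subject to noise}, Electron. J. Probab., 24 (2019), arXiv:1712.05500.

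\bibitem{MarTaa} I.~Marcovici and S.~Taati, {\it Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful}, arXiv:2605.16904 (2026).

\bibitem{MeySpi} T.~Meyerovitch and Y.~Spinka, {\it Entropy-efficient finitary codings}, arXiv:2201.06542 (2022).

\bibitem{Spi} Y.~Spinka, {\it Finitary codings for spatial mixing Markov random fields}, Ann. Probab., 48 (2020), arXiv:1803.10578.

\end{thebibliography}

\end{document}
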